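\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ab}{\mathfrak{Ab}}
\newcommand{\sH}{\mathsf H}
\newcommand{\hH}{\widehat{\mathsf H}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\Gh}{\mathsf{Gh}_{\X}}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\hex}{\mathsf{hex}\text{-}}
\newcommand{\Hex}{\mathsf{Hex}\text{-}}
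\newcommand{\lxr}{\longrightarrow}
\newcommand{\xr}{\xrightarrow}
\newcommand{\rprod}{{\textstyle\prod'}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}

\begin{document}

\title[Half Exact Functors and Localizations]{Regular Maps, Half Exact Functors and Localizations of Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Beligiannis, inverting the regular maps of $\T/\X^{\bot}$ gives the category of coherent functors over $\X$, when $\X$ is a contravariantly finite rigid subcategory of a triangulated category $\T$. We compute this localization with no hypothesis on $\X$. Up to direct summands, it is the category of half exact coherent functors over a completion of $\X$. For contravariantly finite $\X$ we determine when the completion can be replaced by $\X$, and for torsion pairs we determine when direct summands are needed. In particular, if $\T$ is Krull--Schmidt and $\X$ is contravariantly finite, then the restricted Yoneda functor identifies the localization with the half exact coherent functors over $\X$ if and only if $\X$ is closed under extensions. We also prove a version for compact objects, which contains both the rigid case and the representability theorem of Brown, Adams and Neeman.
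\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\X$ be a subcategory of a triangulated category $\T$, let $\X^{\bot}=\{A\in\T\mid\T(\X,A)=0\}$, and let $\R$ be the class of \emph{regular} maps of the factor category $\T/\X^{\bot}$, namely those which are both monic and epic. Buan and Marsh \cite{BM1,BM2} discovered that $(\T/\X^{\bot})[\R^{-1}]$ is a module category when $\T$ is Hom-finite with Serre duality and $\X$ is additively generated by a rigid object. Beligiannis \cite[Theorem A]{B} removed the assumptions on $\T$. He proved that if $\X$ is contravariantly finite and \emph{rigid}, that is $\T(\X,\X[1])=0$, then $\R$ admits a calculus of left and right fractions, and the functor $\sH(A)=\T(-,A)|_{\X}$ induces an equivalence
\begin{equation}\label{eq:B}
(\T/\X^{\bot})[\R^{-1}]\ \xr{\ \approx\ }\ \smod\X
\end{equation}
with the category of coherent functors over $\X$.

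This result was later related to hearts of cotorsion pairs, see Nakaoka \cite{Na2}, Shah \cite{Sh} and Ogawa \cite{O1}. In \cite{O2} Ogawa showed that the calculus of fractions exists in $\T/\N$ for every extension closed subcategory $\N$, and that the localization is extriangulated. He gave criteria for it to be triangulated, exact or abelian. More recently Mochizuki, Nakaoka and Ogawa \cite{MNO} identified it with an extended heart for subcategories arising from $n$-cotorsion pairs. Thus the left side of \eqref{eq:B} is a category of fractions for every $\X$. Our purpose is to find the right side in the same generality.

The functors $\sH(A)$ are \emph{half exact}: they send each triangle $X'\to X\to X''\to X'[1]$ with terms in $\X$ to a sequence which is exact at $X$. For rigid $\X$ this is no restriction, since all such triangles split. We show that it is in general the only restriction, provided that $\X$ is suitably completed. Let $\widehat\X$ be the opposite of the category of homological functors $h\colon\T\to\ab$ vanishing on $\X^{\bot}$. It contains $\X$ via $X\mapsto\T(X,-)$, and $\sH(A)$ extends to it by $\hH(A)(h)=h(A)$. We write $\hex\X$ and $\hex\widehat\X$ for the categories of half exact coherent functors over $\X$ and $\widehat\X$; the meaning of these terms for $\widehat\X$ is given in Definition \ref{def:hex}. Our main result, proved as Theorem \ref{thm:A}, assumes neither rigidity nor contravariant finiteness.

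\medskip

{\bf Theorem A.} {\em Let $\X$ be any subcategory of an essentially small triangulated category $\T$. Then $\hH$ induces a fully faithful functor
\[
(\T/\X^{\bot})[\R^{-1}]\ \lxr\ \hex\widehat\X
\]
and every object of $\hex\widehat\X$ is a direct summand of an object in its image. If $\T$ has countable products, this functor is an equivalence.}

\medskip

Essential smallness can be arranged by enlarging the universe. The same description, up to summands, holds for Ogawa's localization at an arbitrary extension closed subcategory. No enhancement of $\T$ is used. Bondarko and Sosnilo \cite{BS} proved a Nullstellensatz which recovers an extension closed subcategory from the cohomological functors vanishing on it. Theorem A recovers the associated localization from the same kind of data.

Neither the completion nor the direct summands can be omitted from Theorem A, see Examples \ref{ex:completion} and \ref{ex:node}. Our second result says when they can be omitted in the presence of approximations, see Theorems \ref{thm:B1}, \ref{thm:B2} and Corollary \ref{cor:KS}. As in \cite{B}, let $\X\star\X^{\bot}$ consist of the direct summands of the objects $A$ admitting a triangle $X\to A\to N\to X[1]$ with $X\in\X$ and $N\in\X^{\bot}$. If every object of $\T$ admits such a triangle, then $(\X,\X^{\bot})$ is a \emph{torsion pair}.

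\medskip

{\bf Theorem B.} {\em Let $\X$ be a contravariantly finite subcategory of a triangulated category $\T$.
\begin{enumerate}
\item[(i)] The functor $(\T/\X^{\bot})[\R^{-1}]\to\hex\X$ induced by $\sH$ is fully faithful if and only if $\T=\X\star\X^{\bot}$. It is then an equivalence up to direct summands.
\item[(ii)] If $(\X,\X^{\bot})$ is a torsion pair, this functor is an equivalence if and only if idempotents split in $\X/(\X\cap\X^{\bot}[-1])$.
\item[(iii)] If $\T$ is Krull--Schmidt, this functor is an equivalence if and only if $\X$ is closed under extensions.
\end{enumerate}}

\medskip

If $\X$ is rigid, then $(\X,\X^{\bot})$ is a torsion pair, the factor category in (ii) is zero, and $\hex\X=\smod\X$. So \eqref{eq:B} is a special case of (ii).

Finally we consider subcategories of compact objects, which are seldom contravariantly finite. Let $\Mod\X$ be the category of all additive functors $\X^{\mathsf{op}}\to\ab$, and $\Hex\X$ the subcategory of half exact ones. Let $\Gh$ be the ideal of $\X$-\emph{ghost} maps, that is, maps killed by $\sH$, and let $\W$ be the class of regular maps of $\T/\Gh$. In the setting of \eqref{eq:B} one has $\T/\Gh=\T/\X^{\bot}$. The following is Theorem \ref{thm:C} together with Corollary \ref{cor:countable}.

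\medskip

{\bf Theorem C.} {\em Let $\T$ be a triangulated category with coproducts and $\X$ an essentially small extension closed subcategory of compact objects. Then $\sH$ induces an equivalence
\[
(\T/\Gh)[\W^{-1}]\ \xr{\ \approx\ }\ \Hex\X
\]
if and only if $\Ext^{1}(D,F)=0$ for all $F\in\Hex\X$ and all subfunctors $D\subseteq\sH(Z[1])$, $Z\in\X$. In this case $\W$ admits a calculus of left fractions. The condition holds if $\X$ has countably many isomorphism classes of objects and the groups $\T(X,Z[1])$, $X,Z\in\X$, are countable.}

\medskip

For rigid $\X$ the condition is empty. At the other extreme, let $\X$ consist of all compact objects of a compactly generated category. Then $\W$ consists of isomorphisms, and the last assertion gives Neeman's form \cite{Ne2} of Adams' representability theorem \cite{Ad}. Between these extremes the calculus of right fractions can fail, see Example \ref{ex:right}.

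Throughout, idempotents split in $\T$. Subcategories are full, additive, and closed under isomorphisms and direct summands. Unlike in \cite{B}, maps are composed from right to left.

\section{Regular Maps and Categories of Fractions}

In this section $\N$ is an extension closed subcategory of $\T$, for instance $\N=\X^{\bot}$. We write $[\N]$ for the ideal of maps factorizing through $\N$, and $\R$ for the class of regular maps of $\T/\N$. We use the basic properties of homotopy cartesian squares \cite[Section 1.4]{Ne3}: such a square is a weak pull-back and a weak push-out, and each pair of its parallel sides extends to a morphism of triangles which is the identity on the cones.

\subsection{Refinements}
Call a map $c\colon A'\to A$ a \emph{refinement} of $A$ if its cone lies in $\N$. Refinements are closed under composition, by the octahedral axiom.

\begin{lem}\label{lem:regular}
\begin{enumerate}
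\item[(i)] A map $y$ lies in $[\N]$ if and only if $yc=0$ for some refinement $c$. Refinements are epic in $\T/\N$.
\item[(ii)] Let $Z\xr{z}A\xr{s}B\xr{w}Z[1]$ be a triangle. Then $s$ is epic in $\T/\N$ if and only if $w\in[\N]$, if and only if some refinement of $B$ factorizes through $s$. Dually, $s$ is monic in $\T/\N$ if and only if $z\in[\N]$.
\end{enumerate}
\begin{proof}
(i) If $y$ factorizes through $A\to N$ with $N\in\N$, then the fibre of this map is a refinement killed by $y$. Conversely, if $yc=0$ then $y$ factorizes through the cone of $c$. If $yc\in[\N]$ for a refinement $c$, then $ycc'=0$ for a refinement $c'$, so $y\in[\N]$.

(ii) If $s$ is epic then $w\in[\N]$, as $ws=0$. If $w\in[\N]$ then $wc=0$ for a refinement $c$, and $c$ factorizes through $s$. This in turn makes $s$ epic, by (i). For the last assertion apply this to $\T^{\mathsf{op}}$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:descent}
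Let $K\xr{k}A\xr{q}C\xr{w}K[1]$ be a triangle with $w\in[\N]$, and let $y\colon A\to B$ satisfy $yk\in[\N]$. Then there are maps $j\colon A\to D$, $t\colon D\to C$ and $g\colon D\to B$ with $tj=q$ and $gj=y$, such that $t$ is regular and $j$ is epic in $\T/\N$.
\begin{proof}
Write $yk=\beta\alpha$ with $\alpha\colon K\to N$ and $N\in\N$. The homotopy push-out of $k$ and $\alpha$ gives a map $j\colon A\to D$ and a triangle
\[
N\lxr D\xr{\ t\ }C\xr{\alpha[1]w}N[1]
\]
with $tj=q$. The weak push-out property gives $g$, and $t$ is regular by Lemma \ref{lem:regular}. Choose a refinement $c$ of $D$ with $wtc=0$. Then $tc=qx=tjx$ for some $x$, so $c=jx$ in $\T/\N$. As $c$ is epic, so is $j$.
\end{proof}
\end{lem}

\subsection{Fractions}
The next result is due to Ogawa \cite{O2}. We include a short proof.

\begin{prop}\label{prop:fractions}
The class $\R$ admits a calculus of left and right fractions.
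\begin{proof}
The axioms on composition and cancellation hold for the regular maps of any category. By duality it remains to complete maps $f\colon A\to C$ and $s\colon B\to C$, with $s$ regular, to a square. By Lemma \ref{lem:regular}, the composite of $f$ with the map from $C$ to the cone of $s$ vanishes on a refinement $q\colon A'\to A$. So $fq=sy$ for some $y$. If $k$ is the fibre of $q$, then $syk=0$, hence $yk\in[\N]$. For the maps $j,t,g$ of Lemma \ref{lem:descent} we have $(ft-sg)j=0$. Hence $ft=sg$ in $\T/\N$, with $t$ regular.
\end{proof}
\end{prop}

We set $\T_{\N}=(\T/\N)[\R^{-1}]$; a priori its morphisms may form large sets. This category and the localization functor $\sP\colon\T/\N\to\T_{\N}$ are additive, and $\sP$ preserves kernels and cokernels \cite[Section I.3]{GZ}. In particular it preserves epics. It is faithful, since the maps in $\R$ are epic.

\begin{cor}\label{cor:full}
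Let $G$ be a homological functor from $\T$ to an abelian category, with $G(\N)=0$. Then $G$ induces a functor $\widetilde G$ on $\T_{\N}$, which is faithful if and only if $G$ kills only the maps in $[\N]$. In this case a map $\varphi\colon G(C)\to G(B)$ lies in the image of $\widetilde G$ as soon as $\varphi G(q)=G(y)$ for some $q\colon A\to C$ and $y\colon A\to B$, with $q$ epic in $\T/\N$.
\begin{proof}
By Lemma \ref{lem:regular}, $G$ sends epics of $\T/\N$ to epics and monics to monics. So it inverts $\R$, and the assertion on faithfulness follows from Proposition \ref{prop:fractions}. If $k$ is the fibre of $q$, then $G(yk)=0$, so $yk\in[\N]$. Lemma \ref{lem:descent} gives $G(g)G(t)^{-1}G(q)=G(y)=\varphi G(q)$. Hence $\varphi=G(g)G(t)^{-1}$.
\end{proof}
\end{cor}

\subsection{Idempotents}

\begin{prop}\label{prop:idem}
Every split monic of $\T_{\N}$ has a cokernel. If $\T$ has countable products and $\N$ is closed under them, then idempotents split in $\T_{\N}$.
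\begin{proof}
Let $\sigma\colon B\to A$ be split monic. Replacing $A$ by an isomorphic object, we may assume that $\sigma$ has a retraction of the form $\sP(v)$. Writing $\sigma$ as a right fraction and using Lemma \ref{lem:regular}(ii), we find a refinement $c\colon B'\to B$ and a map $u\colon B'\to A$ with $\sigma\sP(c)=\sP(u)$. Then $vu-c\in[\N]$, and after a further refinement $vu=c$. Take a triangle $B'\xr{u}A\xr{q}C\xr{w}B'[1]$. Since $c[1]w=0$, the map $w$ factorizes through the cone of $c$, so $w\in[\N]$. By Lemmas \ref{lem:regular}, \ref{lem:descent} and the calculus of left fractions, $\sP(q)$ is a cokernel of $\sP(u)$. As $\sP(c)$ is epic, it is a cokernel of $\sigma$.

Under the second assumption, countable products in $\T$ remain products in $\T/\N$, and $\R$ is closed under them by Lemma \ref{lem:regular}. They also remain products in $\T_{\N}$. Indeed, a family of left fractions $t_i^{-1}g_i\colon A\to B_i$ is induced by $(\prod t_i)^{-1}(g_i)_i$. Moreover a right fraction $A\to\prod B_i$ with zero components is zero, since $\sP$ is faithful. We conclude by Freyd's argument \cite{Fr}. If $A=F\oplus F'$ in the idempotent completion of $\T_{\N}$, then $A^{\mathbb N}\cong F\oplus A^{\mathbb N}$ there. So $F$ is the cokernel of a split monic $A^{\mathbb N}\to A^{\mathbb N}$, and it is isomorphic to an object of $\T_{\N}$.
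\end{proof}
\end{prop}

\section{Localizations at Arbitrary Subcategories}

In this section $\T$ is essentially small and $\N$ is extension closed in $\T$. Passing to a skeleton, we assume that $\T$ is small. We prove Theorem A by describing $\T_{\N}$.

\subsection{Half exact functors}
A \emph{triangle of homological functors} consists of homological functors $h'',h,h'\colon\T\to\ab$ and natural maps $h''\to h\to h'\to h''\circ[1]$ such that
\[
h''(M)\lxr h(M)\lxr h'(M)\lxr h''(M[1])\lxr h(M[1])
\]
is exact for all $M\in\T$. These triangles form a category $\Delta$, which has products and filtered colimits, computed objectwise. A triangle $\delta=(A\to B\to C\to A[1])$ of $\T$ gives an object $\delta^{*}$ of $\Delta$ with terms $\T(C,-)\to\T(B,-)\to\T(A,-)$, and $\delta\mapsto\delta^{*}$ is a contravariant functor.

Let $\sV(\N)$ be the category of homological functors $\T\to\ab$ vanishing on $\N$. For $A\in\T$ define $\hH(A)\colon\sV(\N)\to\ab$ by $\hH(A)(h)=h(A)$. Then $\hH$ is homological and vanishes on $\N$.

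\begin{defn}\label{def:hex}
A functor $F\colon\sV(\N)\to\ab$ is \emph{coherent} if it is the cokernel of a natural map $\hH(A)\to\hH(B)$. It is \emph{half exact} if $F(h'')\to F(h)\to F(h')$ is exact for every triangle with $h'',h,h'\in\sV(\N)$. For $\N=\X^{\bot}$ we put $\widehat\X=\sV(\N)^{\mathsf{op}}$, and denote the category of half exact coherent functors by $\hex\widehat\X$.
\end{defn}

\subsection{Generic triangles}
For a family $(M_s)$ indexed by a directed set, the \emph{reduced product} is $\rprod M_s=\varinjlim_{s}\prod_{t\geq s}M_t$. An element of a reduced product of groups is zero precisely when its coordinates are eventually zero.

A morphism of triangles $(a,b,c)\colon\delta'\to\delta$ in $\T$ is called a \emph{refinement} of $\delta$ if $a$ and $b$ are refinements. No condition is imposed on $c$. The following lemma takes the place of approximations.

\begin{lem}\label{lem:generic}
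For every triangle $\delta=(A\to B\to C\to A[1])$ of $\T$ there is a morphism $\delta^{*}\to\sigma$ in $\Delta$ with the following properties.
\begin{enumerate}
\item[(i)] The terms $h_C,h_B,h_A$ of $\sigma$ lie in $\sV(\N)$.
\item[(ii)] Let $\Phi\colon\Delta\to\ab$ preserve products and filtered colimits. If $x\in\Phi(\delta^{*})$ becomes zero in $\Phi(\sigma)$, then it becomes zero in $\Phi(\delta'^{*})$ for some refinement $\delta'\to\delta$.
\end{enumerate}
\begin{proof}
\emph{Step 1:} Given $\alpha\colon A\to N$ and $\gamma\colon C\to N'$ with $N,N'\in\N$, there is a refinement $(a,b,c)$ of $\delta$ with $\alpha a=0$ and $\gamma c=0$.

Let $c_1\colon C_1\to C$ be the fibre of $\gamma$. The homotopy pull-back along $c_1$ gives a triangle $\delta_1=(A\to B'\to C_1\to A[1])$ and a morphism $(1,b,c_1)\colon\delta_1\to\delta$, where $b$ has cone $N'$. Let $a\colon A'\to A$ be the fibre of $\alpha$. Complete $A'\to A\to B'$ to a triangle $\delta'$, and complete $(a,1)$ to a morphism $\delta'\to\delta_1$. The composite $\delta'\to\delta$ is as required.

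\emph{Step 2:} For each triangle $\delta$, let $S(\delta)$ be the directed set of finite sets of maps from its first or third term to objects of $\N$. By Step 1, applied to direct sums, we can choose for each $s\in S(\delta)$ a refinement $\delta_s\to\delta$ on which all maps in $s$ vanish. For all $\delta$ simultaneously, define objects of $\Delta$ by
\[
\sigma_0(\delta)=\delta^{*},\qquad \sigma_{n+1}(\delta)=\rprod_{s\in S(\delta)}\,\sigma_n(\delta_s).
\]
Define $\eta_n(\delta)\colon\sigma_n(\delta)\to\sigma_{n+1}(\delta)$ as follows. The map $\eta_0(\delta)$ has coordinates $\delta^{*}\to\delta_s^{*}$, and $\eta_{n+1}(\delta)=\rprod\eta_n(\delta_s)$. Put $\sigma=\varinjlim_n\sigma_n(\delta)$.

For $N\in\N$, the map $\eta_0(\delta)$ vanishes on the values at $N$ of the two outer terms, by the choice of the $\delta_s$. By induction so does every $\eta_n(\delta)$. Thus $h_A(N)=0=h_C(N)$, and then $h_B(N)=0$ by exactness. This proves (i).

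In (ii), the element $x$ becomes zero in some $\Phi(\sigma_n(\delta))$. We use induction on $n$, for all $\delta$ at once, the case $n=0$ being trivial. The map $\delta^{*}\to\sigma_{n+1}(\delta)$ has coordinates $\delta^{*}\to\delta_s^{*}\to\sigma_n(\delta_s)$, and $\Phi$ preserves reduced products. So if $x$ becomes zero in $\Phi(\sigma_{n+1}(\delta))$, then it becomes zero in $\Phi(\sigma_n(\delta_s))$ for some $s$. By induction it becomes zero on a refinement of $\delta_s$, which is also a refinement of $\delta$.
\end{proof}
\end{lem}

We write $\iota_A\in h_A(A)$ and $\iota_B\in h_B(B)$ for the images of the identity maps.

\subsection{The description of the localization}

\begin{thm}\label{thm:A}
The functor $\hH$ induces a fully faithful functor on $\T_{\N}$. A functor $\sV(\N)\to\ab$ is a direct summand of some $\hH(D)$ if and only if it is coherent and half exact. If $\T$ has countable products and $\N$ is closed under them, then each such functor is isomorphic to some $\hH(D)$.
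\begin{proof}
\emph{Step 1: Faithfulness.} Fix $A\in\T$ and apply Lemma \ref{lem:generic} to any triangle with first term $A$. For $y\colon A\to M$, take for $\Phi$ the functor $(h''\to h\to h')\mapsto h'(M)$, and take $x=y$. Together with Lemma \ref{lem:regular}(i), this shows that
\begin{equation}\label{eq:detect}
h_A(y)(\iota_A)=0\quad\Longrightarrow\quad y\in[\N].
\end{equation}
So $\hH$ kills only the maps in $[\N]$, and Corollary \ref{cor:full} applies.

\emph{Step 2: Fullness.} Let $\varphi\colon\hH(A)\to\hH(B)$ be natural. Being homological, $h_A$ is a directed colimit of representable functors, say $h_A=\varinjlim_{i}\T(C_i,-)$; see \cite[Section 2]{Kr}. Restricting to large $i$, we may choose compatible maps $q_i\colon C_i\to A$ and $y_i\colon C_i\to B$ representing $\iota_A$ and $\varphi(\iota_A)$. We claim that $\varphi\hH(q_i)=\hH(y_i)$ for some $i$.

Otherwise, for each $i$ there are $h_i\in\sV(\N)$ and $z_i\in h_i(C_i)$ with
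\begin{equation}\label{eq:witness}
\varphi\big(h_i(q_i)(z_i)\big)\neq h_i(y_i)(z_i).
\end{equation}
The reduced product $\bar h=\rprod h_i$ lies in $\sV(\N)$. On $\bar h$ the map $\varphi$ acts coordinatewise, by naturality with respect to the projections of $\prod h_i$ and the surjection $\prod h_i\to\bar h$. Define a natural map $\theta\colon h_A\to\bar h$ by sending the class of $m\colon C_i\to M$ to the class of $(h_j(m_j)(z_j))_{j\geq i}$, where $m_j$ is the composite $C_j\to C_i\to M$. The equality $\varphi(\theta\iota_A)=\theta\varphi(\iota_A)$ contradicts \eqref{eq:witness} for large $i$. This proves the claim.

If $w$ is the map from $A$ to the cone of $q_i$, then $h_A(w)(\iota_A)$ is represented by $wq_i=0$. By \eqref{eq:detect} and Lemma \ref{lem:regular}, $q_i$ is epic in $\T/\N$. Hence $\varphi$ comes from $\T_{\N}$, by Corollary \ref{cor:full}.

\emph{Step 3: The image.} Direct summands of $\hH(D)$ are clearly coherent and half exact. Conversely, let $F$ be coherent and half exact. By Step 2 and the calculus of right fractions, $F=\Coker\hH(f)$ for a map $f$ of $\T$. Apply Lemma \ref{lem:generic} to a triangle
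\[
\delta=\big(A\xr{\ f\ }B\xr{\ g\ }C\xr{\ \partial\ }A[1]\big).
\]
The image of $\iota_B$ in $h_A(B)$ is $h_A(f)(\iota_A)$. So the class of $\iota_B$ in $F(h_B)$ becomes zero in $F(h_A)$, and by half exactness it comes from $F(h_C)$. This says that the class of $1_B$ in $\Phi(\delta^{*})$ becomes zero in $\Phi(\sigma)$, where
\[
\Phi(h''\to h\to h')=\Coker\big(h''(B)\oplus h(A)\lxr h(B)\big),
\]
the second component of the map being $h(f)$. This functor preserves products and filtered colimits. Hence there are a refinement
\[
(a,b,c)\colon\big(A'\xr{\ f'\ }B'\xr{\ g'\ }C'\xr{\ \partial'\ }A'[1]\big)\lxr\delta
\]
and maps $v\colon C'\to B$, $u\colon B'\to A$ with $b=vg'+fu$. Then $(c-gv)g'=gfu=0$, so $c-gv=t\partial'$ for some $t\colon A'[1]\to C$. Composing with $\partial$ gives
\begin{equation}\label{eq:t}
(a[1]-\partial t)\,\partial'=0.
\end{equation}

Now take a triangle $A'\xr{fa}B\xr{p}D\xr{d}A'[1]$ and a map $e\colon D\to C$ with $ep=g$ and $\partial e=a[1]d$. As $a$ and $b$ have cones in $\N$, the map $\hH(a)$ is epic and $\hH(b[1])$ is monic. The first fact shows that $p$ induces an isomorphism $F\cong\Image\hH(p)$. The second, together with $fa=bf'$, shows that
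\begin{equation}\label{eq:images}
\Image\hH(d)=\Ker\hH((fa)[1])=\Ker\hH(f'[1])=\Image\hH(\partial').
\end{equation}
Put $r=e-td\colon D\to C$. Then $\partial r=(a[1]-\partial t)d$, so $\hH(\partial r)=0$ by \eqref{eq:t} and \eqref{eq:images}. Thus $\hH(r)$ takes values in $\Image\hH(g)\cong F$. Since $rp=g$, it is a retraction of $F\to\hH(D)$. So $F$ is a direct summand of $\hH(D)$.

The last assertion now follows from Proposition \ref{prop:idem}.
\end{proof}
\end{thm}

Since $\X^{\bot}$ is closed under extensions and under all products existing in $\T$, Theorem A follows.

\begin{rem}
Applied to $y=1_A$, the implication \eqref{eq:detect} is the covariant form, over $\ZZ$, of the Nullstellensatz of \cite{BS}. The use of reduced products as a substitute for transfinite cones also appears there, in a reduction to countable subcategories. Step 2 adapts a standard compactness argument from the model theory of modules, compare \cite{Pr}. The description of the image rests on refining whole triangles instead of single objects.
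\end{rem}

\begin{exam}\label{ex:completion}
One cannot replace $\widehat\X$ by $\X$ in general, even if $\X$ is closed under extensions. Let $\T={\bf D}^{b}(\smod\ZZ)$, and let $\X$ consist of the complexes whose cohomology groups are finite $p$-groups. A skeleton of $\T$ has countably many maps, so $\T_{\X^{\bot}}$ has countable morphism sets. But the $p$-adic integers act on $\sH(\ZZ)$, and they act faithfully since $\T(\ZZ/p^{n}[-1],\ZZ)\cong\ZZ/p^{n}$. Hence $\T_{\X^{\bot}}\to\Mod\X$ is not full.
\end{exam}

\section{Contravariant Finiteness and Torsion Pairs}

From now on $\T$ need not be essentially small, $\X$ is a subcategory of $\T$, and $\N=\X^{\bot}$. An additive functor $F\colon\X^{\mathsf{op}}\to\ab$ is \emph{coherent} if $F\cong\Coker\sH(d)$ for a map $d$ in $\X$. It is \emph{half exact} if $F(X)\to F(E)\to F(Z)$ is exact for every triangle
\begin{equation}\label{eq:conflation}
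Z\xr{\ i\ }E\xr{\ p\ }X\xr{\ \xi\ }Z[1]
\end{equation}
with $Z,E,X\in\X$. Recall that $\X$ is \emph{contravariantly finite} if each $A\in\T$ has a \emph{right $\X$-approximation}, that is, a map $q\colon X_A\to A$ with $X_A\in\X$ and $\sH(q)$ epic. Approximating also the fibre of $q$, we then see that $\sH(A)$ is coherent. In this case $\sH$ induces a functor
\[
\widetilde\sH\colon\T_{\N}\lxr\hex\X.
\]

\subsection{Defects}
The subfunctors $\Image\sH(\xi)$ are the analogues of Auslander's defects \cite{Au}, and they detect half exactness in the usual way.

\begin{lem}\label{lem:defect}
Let $\X$ be closed under extensions.
\begin{enumerate}
\item[(i)] A functor $F$ is half exact if and only if $\Ext^{1}(D,F)=0$ for all finitely generated subfunctors $D\subseteq\sH(Z[1])$, $Z\in\X$.
\item[(ii)] For such $D$, the quotient $\sH(Z[1])/D$ embeds in $\sH(E[1])$ for some $E\in\X$.
\end{enumerate}
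\begin{proof}
These subfunctors are exactly the $D=\Image\sH(\xi)$ for the triangles \eqref{eq:conflation}. The exact sequence $\sH(Z)\to\sH(E)\to\sH(X)\to D\to0$ begins a projective resolution. So $\Ext^{1}(D,F)$ is the homology of $F(X)\to F(E)\to F(Z)$. Part (ii) holds because $D=\Ker\sH(i[1])$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:B1}
For a contravariantly finite subcategory $\X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\widetilde\sH$ is faithful.
\item[(ii)] $\widetilde\sH$ is fully faithful.
\item[(iii)] $\T=\X\star\X^{\bot}$.
\end{enumerate}
If they hold, then $\X$ is closed under extensions and every object of $\hex\X$ is a direct summand of some $\sH(C)$. If moreover $\T$ has countable products, then $\widetilde\sH$ is an equivalence.
\begin{proof}
For $A\in\T$ take a triangle $X_A\xr{q}A\xr{w}B\to X_A[1]$, where $q$ is a right $\X$-approximation. Then $\sH(w)=0$.

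(i) $\Rightarrow$ (iii) The map $w$ factorizes as $A\to N\to B$ with $N\in\N$. The homotopy pull-back $A'$ of $w$ and $N\to B$ lies in a triangle $X_A\to A'\to N\to X_A[1]$, and the factorization gives a section of $A'\to A$.

(iii) $\Rightarrow$ (ii) Let $A$ be a direct summand of $A'$, where $X\to A'\to N\to X[1]$ is a triangle with $X\in\X$ and $N\in\N$. A ghost map out of $A$ extends by zero to a ghost map out of $A'$, which factorizes through $N$. Hence $\sH$ kills only the maps in $[\N]$. In particular $w\in[\N]$, so $q$ is epic in $\T/\N$. For any $\varphi\colon\sH(A)\to\sH(M)$, Yoneda's lemma gives $y$ with $\varphi\sH(q)=\sH(y)$. Now apply Corollary \ref{cor:full}. The implication (ii) $\Rightarrow$ (i) is trivial.

Assume these conditions. If $A$ is an extension of objects of $\X$, then $\T(A,\N)=0$, so $w=0$ and $A\in\X$. Let $F=\Coker\sH(d)$ be half exact, where $d\colon X_1\to X_0$ is a map in $\X$ with cone $C$. There is an exact sequence $0\to F\to\sH(C)\to D\to0$ with $D\subseteq\sH(X_1[1])$. As $\sH(C)$ is finitely generated, so is $D$, and the sequence splits by Lemma \ref{lem:defect}. The last assertion follows from Proposition \ref{prop:idem}.
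\end{proof}
\end{thm}

If $\T$ is essentially small, Theorems \ref{thm:A} and \ref{thm:B1} show that under these conditions the restriction functor $\hex\widehat\X\to\hex\X$ is an equivalence.

\subsection{Torsion pairs}
Assume that $(\X,\N)$ is a torsion pair, and put $\I=\X\cap\N[-1]$. Then $\X$ is contravariantly finite and Theorem \ref{thm:B1} applies. We call a triangle $X\to A\to N\to X[1]$ with $X\in\X$ and $N\in\N$ a \emph{torsion triangle} of $A$. Part (i) below uses the two step approximation of \cite[Section 4]{B} and \cite{Na1}, and part (iii) is a version of the theorem of Hilton and Rees \cite{HR}.

\begin{lem}\label{lem:torsion}
\begin{enumerate}
\item[(i)] For each $A\in\T$ there is a triangle $J\xr{d}X_0\to C\to J[1]$ with $J\in\I$, $X_0\in\X$ and $\sH(A)\cong\Coker\sH(d)\cong\sH(C)$.
\item[(ii)] For any triangle $J\xr{d}X_0\to C\to J[1]$ with $J\in\I$ and $X_0\in\X$, and any $B\in\T$, the map $(\T/\N)(C,B)\to\Hom(\sH(C),\sH(B))$ is bijective.
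\item[(iii)] The functor $\X/\I\to\hex\X$, $X\mapsto\sH(X[1])$, is fully faithful.
\end{enumerate}
\begin{proof}
If $Y\in\N[-1]$, then the first term of a torsion triangle of $Y$ is an extension of objects of $\N[-1]$. Hence $Y$ has a right $\X$-approximation by an object of $\I$.

(i) Take a torsion triangle $X_0\to A\to N\to X_0[1]$. Let $d$ be the composite of $N[-1]\to X_0$ with such an approximation $J\to N[-1]$. Then $\sH(A)\cong\Coker\sH(d)$, and this is $\sH(C)$ since $\sH(J[1])=0$.

(ii) A map $\sH(C)\to\sH(B)$ is given by a map $X_0\to B$ vanishing on $J$, and the latter extends to $C$. Injectivity follows from Theorem \ref{thm:B1}.

(iii) If $f$ is a map in $\X$ with $\sH(f[1])=0$, then $f$ factorizes through $\N[-1]$, hence through $\I$ by the first paragraph. So the functor is faithful. Rotating a torsion triangle of $X[1]$ gives a triangle $X\to J\to X_0\to X[1]$ with $X_0\in\X$ and $J\in\N[-1]$. As $\X$ is closed under extensions, $J\in\I$. Fullness now follows from (ii) with $C=X[1]$.
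\end{proof}
\end{lem}

\begin{thm}\label{thm:B2}
Let $(\X,\N)$ be a torsion pair. Then $\sP\colon\T/\N\to\T_{\N}$ has a fully faithful left adjoint. The functor $\widetilde\sH\colon\T_{\N}\to\hex\X$ is an equivalence if and only if idempotents split in $\X/\I$.
\begin{proof}
With $C$ as in Lemma \ref{lem:torsion}(i), we have $A\cong C$ in $\T_{\N}$, and $\sP$ is bijective on maps out of $C$. Hence $A\mapsto C$ defines a left adjoint of $\sP$ with invertible unit.

``$\Longleftarrow$'' Let $F=\Coker\sH(d)$ be half exact, where $d\colon X_1\to X_0$ is a map in $\X$ with cone $C$. Put $L=\Ker\sH(d[1])$. Composing a right $\X$-approximation $X\to C$ with $C\to X_1[1]$, we get a triangle
\[
X_1\xr{\ i\ }E\xr{\ p\ }X\xr{\ \xi\ }X_1[1]
\]
in $\X$ with $\Image\sH(\xi)=L$. Since $d[1]\xi=0$, we have $d=ei$ for some $e\colon E\to X_0$. The class of $e$ in $F(E)$ becomes zero in $F(X_1)$. By half exactness, $e=vp+du$ for some $v\colon X\to X_0$ and $u\colon E\to X_1$. Then $f=ui$ satisfies $df=d$ and $f[1]\xi=0$. So $\sH(f[1])$ has kernel $L$, and $1-\sH(f[1])$ has image in $L$. Thus $\sH(f[1])$ is idempotent, and $f$ is idempotent in $\X/\I$ by Lemma \ref{lem:torsion}(iii).

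Splitting this idempotent, we write $f=mr+\beta\alpha$ with maps $X_1\xr{r}X'\xr{m}X_1$ and $X_1\xr{\alpha}J\xr{\beta}X_1$. Here $X'\in\X$, $J\in\I$, and $rm=1$ in $\X/\I$. The map $d'=(dm,d\beta)\colon X'\oplus J\to X_0$ factorizes through $d$, and $d=df$ factorizes through $d'$. So $F=\Coker\sH(d')$. Moreover $\sH(J[1])=0$, and $\sH(m[1])$ is an isomorphism onto a complement of $L$. Hence $\sH(d'[1])$ is monic, and $\sH$ sends the cone of $d'$ to $F$.

``$\Longrightarrow$'' An idempotent of $X$ in $\X/\I$ defines a direct summand $F$ of $\sH(X[1])$. By Lemma \ref{lem:torsion}(iii), it suffices to show that $F\cong\sH(K[1])$ for some $K\in\X$. By hypothesis and Lemma \ref{lem:torsion}(i), there is a triangle $K\to J\xr{d}X_0\to K[1]$ with $J\in\I$, $X_0\in\X$ and $F\cong\Coker\sH(d)\cong\sH(K[1])$.

The composite $\sH(X_0)\to F\subseteq\sH(X[1])$ comes from a map $\xi$, which lies in a triangle $X\to E\xr{p}X_0\xr{\xi}X[1]$ with $E\in\X$. As $\Ker\sH(\xi)=\Image\sH(d)$, the map $p$ factorizes through $d$. The homotopy pull-back $Y$ of $p$ and $d$ lies in triangles
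\[
X\to Y\to J\to X[1]\qquad\text{and}\qquad K\to Y\to E\to K[1].
\]
The first shows that $Y\in\X$. The second splits, since $p$ factorizes through $d$. Hence $K\in\X$.
\end{proof}
\end{thm}

\begin{cor}\label{cor:KS}
Let $\T$ be Krull--Schmidt and $\X$ contravariantly finite. Then $\widetilde\sH\colon\T_{\N}\to\hex\X$ is an equivalence if and only if $\X$ is closed under extensions.
\begin{proof}
Necessity is part of Theorem \ref{thm:B1}. If $\X$ is closed under extensions, then the cone of a minimal right $\X$-approximation lies in $\X^{\bot}$ by Wakamatsu's lemma, see \cite[Proposition 2.3]{IY}. So $(\X,\N)$ is a torsion pair. The category $\X/\I$ is Krull--Schmidt, hence its idempotents split.
\end{proof}
\end{cor}

\begin{exam}
(i) Let $\X$ be contravariantly finite and rigid. The cone of any right $\X$-approximation lies in $\X^{\bot}$, and $\I=\X$. So Theorem \ref{thm:B2} and Section 2 recover all the assertions of \cite[Theorem 4.6]{B}.

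(ii) Let $(\X,\N)$ be a torsion pair with $\X[1]\subseteq\X$, so that $\X$ is the aisle of a $t$-structure. Then $\I=0$, and Lemma \ref{lem:torsion}(i) and Theorem \ref{thm:B2} give $\T_{\N}\approx\hex\X\approx\X$.
\end{exam}

The criterion of Theorem \ref{thm:B2} is related to Auslander's question whether direct summands of $\Ext^{1}$-functors are again of that form, see \cite{Au,Ma}. The familiar failure of idempotent completeness for a nodal curve, compare \cite[Appendix]{KMV}, shows that the criterion is not automatic.

\begin{exam}\label{ex:node}
Let $R$ be the local ring at the origin of the complex curve $y^{2}=x^{2}+x^{3}$, which is a Gorenstein domain. Let $\X$ be the category of maximal Cohen--Macaulay modules, placed in degree zero in $\T={\bf D}^{b}(\smod R)$. Then $\N$ contains the complexes with cohomology in positive degrees, and the bounded complexes of free modules in negative degrees.

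We check that $(\X,\N)$ is a torsion pair by the construction of Auslander and Buchweitz \cite{AB}. By truncation and the octahedral axiom, it suffices to treat $A$ with cohomology in degrees $\leq0$. Represent $A$ by a complex $G\to P^{-n}\to\cdots\to P^{0}$ with the $P^{i}$ free and $G\in\X$. Choose an exact sequence $0\to G\to Q^{-n}\to\cdots\to Q^{0}\to X\to0$ with the $Q^{i}$ free and $X\in\X$. It remains exact under $\Hom_R(-,R)$, so $1_G$ extends to a chain map, which defines $X\to A$ in $\T$. Adding $P^{0}$ to $Q^{0}$ and to $X$, we make $Q^{0}\to P^{0}$ surjective. The cone of $X\to A$ is then isomorphic to a bounded complex of free modules in negative degrees.

Here $\I$ consists of the free modules, so $\X/\I$ is the stable category. We have $\widehat R\cong\mathbb C[[u,v]]/(uv)$, and the normalization $M\in\X$ of $R$ has completion $\widehat R/(u)\oplus\widehat R/(v)$. The stable endomorphism ring of $M$ has finite length, so it is unchanged by completion. It therefore contains the idempotent corresponding to $\widehat R/(u)$. If this idempotent split with image $M'$, then $\widehat{M'}$ would be stably isomorphic to $\widehat R/(u)$. But $\widehat{M'}$ has equal ranks at the two minimal primes because $R$ is a domain, whereas $\widehat R/(u)$ has ranks $1$ and $0$. Hence $\widetilde\sH$ is not essentially surjective, and idempotents do not split in $\T_{\N}$.
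\end{exam}

\section{Compact Objects and Ghost Maps}

In this section $\T$ has all small coproducts, and $\X$ is an essentially small extension closed subcategory of compact objects. Then $\sH\colon\T\to\Mod\X$ preserves coproducts. If $P$ is a coproduct of objects of $\X$, then $\sH(P)$ is projective and $\T(P,A)\cong\Hom(\sH(P),\sH(A))$ for all $A$. By considering the fibre and the cone of a map $s$, one sees that $s$ is regular in $\T/\Gh$ if and only if $\sH(s)$ is invertible.

Let $\mathcal D$ be the class of all subfunctors of the functors $\sH(Z[1])$, $Z\in\X$. We use Eklof's lemma \cite[Lemma 1]{ET} for modules over $\X$: if $D$ is the union of a continuous well-ordered chain starting at zero, and $\Ext^{1}(-,F)$ vanishes on its successive quotients, then $\Ext^{1}(D,F)=0$. It allows us to carry out Brown's construction by cell attachments for a functor defined only on $\X$.

\begin{lem}\label{lem:realize}
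Let $F\in\Mod\X$ satisfy $\Ext^{1}(\mathcal D,F)=0$. For every $\varphi\colon\sH(A)\to F$ there are a map $f\colon A\to B$ and an isomorphism $\psi\colon\sH(B)\to F$ with $\psi\sH(f)=\varphi$.
\begin{proof}
Adding to $A$ a coproduct of objects of $\X$, we extend $\varphi$ to an epic $\varphi_0\colon\sH(A_0)\to F$. Suppose that an epic $\varphi_n\colon\sH(A_n)\to F$ is given. Choose $P=\coprod_{\alpha<\lambda}Z_{\alpha}$, with $Z_{\alpha}\in\X$, and a map $P\to A_n$ whose image under $\sH$ is $\Ker\varphi_n$. Its cone $A_{n+1}$ gives an exact sequence
\[
0\lxr F\lxr\sH(A_{n+1})\lxr D\lxr0,\qquad D\subseteq\bigoplus_{\alpha<\lambda}\sH(Z_{\alpha}[1]).
\]
The intersections of $D$ with the partial sums form a continuous chain with successive quotients in $\mathcal D$. So the sequence splits, and a retraction $\varphi_{n+1}\colon\sH(A_{n+1})\to F$ extends $\varphi_n$.

Let $B$ be the homotopy colimit of the $A_n$. By compactness $\sH(B)\cong\varinjlim\sH(A_n)$, see \cite[Lemma 2.8]{Ne1}. The $n$th transition map kills $\Ker\varphi_n$, so the $\varphi_n$ induce the required isomorphism.
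\end{proof}
\end{lem}

The next lemma is needed for the converse.

\begin{lem}\label{lem:lift}
Let $Z\xr{i}Y\xr{p}P\xr{\xi}Z[1]$ be a triangle, where $Z\in\X$ and $P=\coprod X_{\alpha}$ with $X_{\alpha}\in\X$. If $s\colon A\to B$ is inverted by $\sH$, then every map $y\colon Y\to B$ factorizes through $s$.
\begin{proof}
There is a unique $x\colon Z\to A$ with $sx=yi$. For each $\alpha$, the component $\xi_{\alpha}$ of $\xi$ lies in a triangle $Z\to E_{\alpha}\to X_{\alpha}\to Z[1]$ with $E_{\alpha}\in\X$, and $i$ factorizes through $Z\to E_{\alpha}$. The composite $E_{\alpha}\to Y\to B$ lifts to $A$, and by uniqueness this lift restricts to $x$ on $Z$. Hence $x\circ\xi_{\alpha}[-1]=0$ for all $\alpha$, so $x\circ\xi[-1]=0$. Thus $x=x'i$ for some $x'\colon Y\to A$. Now $y-sx'$ factorizes through $P$, and every map $P\to B$ lifts to $A$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:C}
The following are equivalent.
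\begin{enumerate}
\item[(i)] $\sH$ induces an equivalence $(\T/\Gh)[\W^{-1}]\to\Hex\X$.
\item[(ii)] $\Ext^{1}(\mathcal D,F)=0$ for every $F\in\Hex\X$.
\end{enumerate}
In this case $\W$ admits a calculus of left fractions.
\begin{proof}
(ii) $\Rightarrow$ (i) Lemma \ref{lem:realize} with $A=0$ gives essential surjectivity. Given $\varphi\colon\sH(A)\to\sH(B)$, apply the same lemma to $(\varphi,1)\colon\sH(A\oplus B)\to\sH(B)$. We obtain $g\colon A\to B'$ and $t\colon B\to B'$, with $t\in\W$ and $\varphi=\sH(t)^{-1}\sH(g)$. This proves fullness. Taking $\varphi=\sH(f)\sH(s)^{-1}$ with $s\in\W$, we get $gs=tf$ in $\T/\Gh$. So $\W$ admits a calculus of left fractions. Faithfulness follows, since $\sH$ is faithful on $\T/\Gh$.

(i) $\Rightarrow$ (ii) Any $D\in\mathcal D$ has the form $\Image\sH(\xi)$ for a triangle as in Lemma \ref{lem:lift}. Consider the maps $\sH(Y)\to\sH(A)$ which come from $\T$, with $A$ varying. They are stable under composition with the maps $\sH(f)$, and by Lemma \ref{lem:lift} also with the maps $\sH(s)^{-1}$, $s\in\W$. By (i), therefore, every map $\sH(Y)\to\sH(A)$ comes from $\T$.

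Let $F$ be half exact, so that we may assume $F=\sH(A)$. We have an exact sequence $0\to K\to\sH(P)\to D\to0$ with $K=\Coker\sH(i)$. A map $K\to F$ is induced by some $y\colon Y\to A$ with $\sH(yi)=0$. As $Z\in\X$, we have $yi=0$, so $y$ factorizes through $p$. Thus $K\to F$ extends to $\sH(P)$, and $\Ext^{1}(D,F)=0$.
\end{proof}
\end{thm}

\begin{cor}\label{cor:countable}
The conditions of Theorem \ref{thm:C} hold if every functor in $\mathcal D$ is countably generated. This is the case if $\X$ is rigid. It is also the case if $\X$ has countably many isomorphism classes of objects and $\T(X,Z[1])$ is countable for all $X,Z\in\X$.
\begin{proof}
Write $D\in\mathcal D$ as the union of finitely generated subfunctors $0=D_0\subseteq D_1\subseteq\cdots$. By Lemma \ref{lem:defect}(ii), each $D_{n+1}/D_n$ is a finitely generated subfunctor of some $\sH(E_n[1])$ with $E_n\in\X$. Now apply Lemma \ref{lem:defect}(i) and Eklof's lemma.
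\end{proof}
\end{cor}

\begin{rem}
Suppose that $\X$ consists of all compact objects of a compactly generated category. Then (i) is Brown--Adams representability, and by Baer's criterion (ii) says that cohomological functors have injective dimension at most one. In this case the equivalence of (i) and (ii) goes back to \cite{Ne2,B0}. The conditions can fail, and there can even be cohomological functors outside the image of $\sH$, see \cite{CKN}.
\end{rem}

\begin{exam}\label{ex:right}
Even under the countability assumption, $\W$ need not admit a calculus of right fractions. Let $\T={\bf D}(\Mod\ZZ)$, and let $\X$ consist of the finite abelian $p$-groups in degree zero. Let $M=\bigoplus_{n\geq1}\ZZ/p^{n}$, and let $M'$ be the torsion subgroup of $\prod_{n\geq1}\ZZ/p^{n}$. The inclusion $s\colon M\to M'$ is invertible modulo every power of $p$, so $s[1]\in\W$. Define $f\colon\ZZ/p\to M'$ by $f(1)=(p^{n-1})_n$. This element does not lie in $M$.

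Suppose that there are $t\colon C\to\ZZ/p[1]$ in $\W$ and $g\colon C\to M[1]$ such that $s[1]g-f[1]t$ is ghost. The complex $C$ is the sum of its shifted cohomology groups. So $\sH(C)=\Ext^{1}(-,G)\oplus\Hom(-,G')$, where $G=\mathrm H^{-1}(C)$ and $G'=\mathrm H^{0}(C)$. The surjection $\ZZ/p^{2}\to\ZZ/p$ is sent to zero by $\Ext^{1}(-,\ZZ/p)$ and to an injection by $\Hom(-,G')$. Hence $\Hom(\ZZ/p,G')=0$, and therefore the map $t_0\colon G\to\ZZ/p$ induced by $t$ is surjective. Let $g_0\colon G\to M$ be induced by $g$. Then $sg_0-ft_0$ vanishes modulo every power of $p$, so it is zero because $\bigcap_kp^{k}M'=0$. Thus $f(1)\in M$, a contradiction.
\end{exam}

\end{document}
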